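# Final-state showers with massive quarks at next-to-next-to-leading logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the massive PanGlobal showers of van Beekveld et al. from next-to-leading to next-to-next-to-leading logarithmic (NNLL) accuracy for global event shapes, counting logarithms of the quark mass on the same footing as those of the observable. Three changes to the emission probability suffice: a displacement of the dead cone, a term localised at each flavour threshold, and two-loop decoupling of the coupling. Their coefficients follow in closed form from constants that the massless showers already use, and no massive double-soft or triple-collinear matrix element is needed. The result also covers the endpoint of the heavy-quark fragmentation function. The derivation is analytic. We check it against the two-loop massive form factor and the NNLL fragmentation function, but report no numerical tests.

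**Keywords:** QCD, Parton Shower, Masses, Resummation

## 1 Introduction

Jets containing charm and bottom quarks are central to Higgs and top-quark physics. They radiate differently from light jets because of the dead cone around a massive emitter [1], which has now been seen directly for both flavours [2]. The mass also changes the number of active flavours during the evolution of any jet.

Both effects generate logarithms of the mass. These have been resummed at next-to-leading logarithmic (NLL) accuracy for families of jet observables [3]. NNLL results exist for particular cases, such as hemisphere masses of boosted heavy quarks [4, 5] and the fragmentation function [6, 7].

Parton showers offer a route that does not depend on the observable. For massless partons they have reached NLL accuracy [8] and then, with double-soft corrections [9], NNLL accuracy for event shapes [10, 11]. Masses have been included in Alaric [12] and in the PanScales showers [13]. The latter are NLL accurate when the mass matters, and the PanGlobal variants remain NNLL accurate when it does not. Higher-order mass effects were left open in Ref. [13]. Bason et al. [14] have since computed the two-loop soft-emission density of a massive dipole, with light-quark loops, as an ingredient for future resummations and showers. We know of no shower that is NNLL accurate at scales below the quark mass.

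In this work we construct one. We use the drift argument of Ref. [10], which relates the emission density of a shower to that of an analytic resummation. A mass adds two lines to the Lund plane, the dead cone and the flavour threshold, and we show that each requires a single constant. The QCD parts of these constants are not new: they re-express the two-loop heavy-quark anomalous dimension [15] and the rapidity logarithm from massive quark loops [5, 16]. What is new is the form they must take in a shower, and the demonstration that, together with decoupling, they suffice for a whole class of observables.

Sec. 2 formulates the showers and states the result. Sec. 3 computes the QCD constants, and Sec. 4 derives the all-order accuracy. Sec. 5 presents two analytic tests, Sec. 6 estimates the size of the corrections, and Sec. 7 concludes. Appendix A contains two one-loop integrals.

## 2 NNLL showers with massive quarks

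We consider $e^+e^-$ annihilation into light or heavy quarks, in units where the centre-of-mass energy is one. There are $n_l$ light flavours and one heavy flavour of **pole** mass $m\ll1$. An emission has rapidity $y>0$ within its hemisphere and transverse momentum $k_t=e^\ell$. We write

$$
a=\frac{\alpha_s(k_t)}{2\pi},\qquad \frac{da}{d\ell}=-2\beta_0a^2+\dots,\qquad \beta_0=\frac{11C_A-4n_fT_R}{6},\qquad \eta_{\rm dc}=\ln\frac1m .
\tag{2.1}
$$

### 2.1 The starting point

In the massive PanGlobal showers [13], a heavy quark emits a quasi-collinear gluon of momentum fraction $z=k_te^y$ with probability

$$
d\mathcal P=4C_F\,a_{\rm eff}\,d\ell\,\frac{dz}{z}\frac{d\phi}{2\pi}\,\frac1{\bar D}\left[\frac{1-z}{\bar D}+\frac{z^2}2\right],
\qquad \bar D=1+\frac{m^2z^2}{(1-z)^2k_t^2}.
\tag{2.2}
$$

For soft gluons $\bar D=1+e^{2x}$, with $x=y-\eta_{\rm dc}$. The effective coupling is that of Ref. [10],

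$$
a_{\rm eff}=a+\left[K_1+\Delta K_1(y)+B_2^{\rm PS}(z)\right]a^2+K_2^{\rm PS}a^3,
\qquad K_1=\Big(\frac{67}{18}-\frac{\pi^2}6\Big)C_A-\frac{10}9n_fT_R,
\tag{2.3}
$$

with three-loop running. The term $\Delta K_1$ is localised at central rapidity, and $B_2^{\rm PS}(z)$ vanishes for $z\to0$. All coefficients switch from $n_l+1$ to $n_l$ flavours at $k_t=\mu_{\rm th}=me^{5/6}$.

The NNLL coefficients involve the shower's *drifts*. Suppose that a soft-collinear gluon $\tilde k$ evolves into a pair of partons with probability $a\,r\,d\Phi$. Let $\hat k$ be the massless momentum with the total transverse momentum and rapidity of the pair. In the independent-emission colour channel, $\hat k$ is instead the parton with the larger ordering variable. The drifts are

$$
\Delta_\ell=\int d\Phi\,r\,(\hat\ell-\tilde\ell),\qquad \Delta_y=\int d\Phi\,r\,(\hat y-\tilde y).
\tag{2.4}
$$

They are constants that depend on the shower and on $n_f$. Ref. [10] relates the shower coefficients to their resummation counterparts $K_2$ and $B_2$ by

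$$
K_2^{\rm PS}=K_2-4\beta_0\Delta_\ell,\qquad \int_0^\infty\! dy\,\Delta K_1=\Delta_y,\qquad B_2^{\rm PS}=B_2-\Delta_y-\Delta_\ell .
\tag{2.5}
$$

Here $B_2^{\rm PS}$ is the integral of $B_2^{\rm PS}(z)$ with weight $(1-z+z^2/2)/z$.

We take from Ref. [13] three properties, which its showers were built to have and which it supports with fixed-order and all-order tests.

- **P1.** The matched first emission follows the tree-level QCD probability, up to powers of $m$.
- **P2.** Emissions far apart in rapidity are independent and leave each other's kinematics unchanged. This includes the case where one lies at the dead cone. The evolution is unitary.
- **P3.** Away from the dead cone and the threshold, the shower reduces to the massless NNLL shower with the local $n_f$, up to power corrections. In particular, it produces soft-collinear pairs with the exact double-soft matrix element and obeys Eq. (2.5).

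### 2.2 Emission probability near the dead cone

The first change acts on the factor $\bar D$ of each massive dipole end, in all gluon-emission kernels:

$$
\bar D\to1+(\bar D-1)\,e^{-2aK_{\rm dc}^{\rm PS}},
\qquad
\boxed{K_{\rm dc}^{\rm PS}=\frac{C_A}2(1-\zeta_3)-\Delta_y^{(n_f)}}
\tag{2.6}
$$

This moves the dead cone to rapidity $\eta_{\rm dc}+aK^{\rm PS}_{\rm dc}$. The kinematic map is unchanged.

### 2.3 Flavour thresholds in the effective coupling

The second change adds a term of unit integral in $\ell$,

$$
a_{\rm eff}\to a_{\rm eff}+a^2K_{\rm th}^{\rm PS}\,\frac{2k_t^2\mu_{\rm th}^2}{(k_t^2+\mu_{\rm th}^2)^2},
\qquad
\boxed{K_{\rm th}^{\rm PS}=\frac{31}{54}T_R+\Delta_\ell^{(n_l+1)}-\Delta_\ell^{(n_l)}}
\tag{2.7}
$$

The third replaces continuity of the $\overline{\rm MS}$ coupling at $m$ by the two-loop decoupling relation for the pole mass [17],

$$
a^{(n_l)}(m)=a^{(n_l+1)}(m)\left[1+c_2\,a^2(m)\right],\qquad c_2=T_R\Big(\frac89C_A-\frac{15}4C_F\Big).
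\tag{2.8}
$$

### 2.4 Logarithmic accuracy of the modified showers

Eq. (2.6) keeps $\bar D\ge1$, so the kernels remain positive and bounded. Eqs. (2.6) and (2.7) are relative $\mathcal O(\alpha_s)$ corrections that vanish as powers away from their respective lines. Eq. (2.8) is a relative $\mathcal O(\alpha_s^2)$ correction. The NLL accuracy and the massless limit of Ref. [13] are therefore preserved.

Let $\Sigma(v)$ be the fraction of events with $V<v$, for an observable $V$ in the class defined in Sec. 4.1. Our result is that, for a shower with properties P1–P3 and the three changes above,

$$
\ln\Sigma^{\rm PS}(v)-\ln\Sigma^{\rm QCD}(v)=\mathcal O(\alpha_s^2)
\tag{2.9}
$$

as $\alpha_s\to0$ at fixed $\lambda=\alpha_s\ln v$ and $\lambda_\mu=\alpha_s\ln m$. For an NLL shower the right-hand side is $\mathcal O(\alpha_s)$. The one exception is $\lambda=\lambda_\mu$ for observables that scale as $k_t$.

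Existing double-soft corrections, and hence P3, hold at leading colour, $C_F=C_A/2$. Eq. (2.9) has the same restriction. We keep the colour factors separate, since the argument does not otherwise depend on them.

## 3 Fixed-order ingredients

Soft radiation exponentiates into independently emitted clusters of correlated partons [18]. Labelling a cluster by its total $k_t$ and rapidity, we write the density in one hemisphere as $4C_F\,\rho\,dy\,d\ell$. For massless emitters [19, 20],

$$
\rho=A\equiv a+K_1a^2+K_2a^3,\qquad
A=A_{\rm cusp}+\frac{\beta_0d}4a^3=A_{\rm cusp}-\frac{\partial}{\partial\ell}\Big(\frac{d}{16}a^2\Big),
\tag{3.1}
$$

up to $\mathcal O(a^4)$. Here $A_{\rm cusp}$ is the light-like cusp anomalous dimension, normalised to start at $a$, and

$$
d=\Big(\frac{808}{27}-28\zeta_3\Big)C_A-\frac{224}{27}n_fT_R .
\tag{3.2}
$$

### 3.1 The dead cone at $\mathcal O(\alpha_s^2)$

For $k_t\ll m$, the heavy quarks radiate as two time-like Wilson lines in a theory with $n_l$ flavours. For $x\to-\infty$ the lines are effectively light-like, so $\rho\to A$. For $x\to+\infty$ the density falls exponentially. In the quark's rest frame this region is a cone of solid angle $\sim e^{-2x}$ that contains no collinear singularity.

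The departure from a sharp cut at $x=0$ is thus localised. At tree level it is described by

$$
g(x)=\frac1{(1+e^{2x})^2}-\Theta(-x),\qquad \int dx\,g=-\frac12,\qquad \int dx\,x\,g=\frac{\pi^2}{24}.
\tag{3.3}
$$

We define $K_{\rm dc}$ through the rate per unit $\ell$, summed over both hemispheres:

$$
W\equiv8C_F\int_0^\infty dy\,\rho=8C_F\Big[\eta_{\rm dc}A-\frac12(a+K_1a^2)+K_{\rm dc}a^2+\mathcal O(a^3)\Big].
\tag{3.4}
$$

Let $S(k_0,\mu)$ be the $\overline{\rm MS}$-renormalised cross section for the Wilson lines to emit no cluster with $k_t>k_0$. Exponentiation and renormalisation give

$$
\frac{\partial\ln S}{\partial\ln k_0}=W(k_0),\qquad \frac{\partial\ln S}{\partial\ln\mu}=-G(\mu),
\tag{3.5}
$$

where $G$ is twice the real part of the massive cusp anomalous dimension [15]. For $m\ll1$ it reads (see Eq. (2.19) of Ref. [5])

$$
G=8C_F\Big[\eta_{\rm dc}A_{\rm cusp}-\frac a2+g_Qa^2+\mathcal O(a^3)\Big],\qquad
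g_Q=\Big(\frac{\pi^2}{12}-\frac{49}{36}-\frac{\zeta_3}2\Big)C_A+\frac59n_lT_R .
\tag{3.6}
$$

The function $s=\ln S(k_t,k_t)$ therefore obeys $ds/d\ell=W-G$.

At fixed $k_t$ and $y$, the tree-level eikonal factor does not depend on the dimension $4-2\epsilon$. The bare one-loop term of $S$ is then proportional to

$$
\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^{k_0}\frac{dk_t}{k_t}\Big(\frac\mu{k_t}\Big)^{2\epsilon}
=-\frac1{2\epsilon}\Big(\frac\mu{k_0}\Big)^{2\epsilon}\left[1+\mathcal O(\epsilon^2)\right],
\tag{3.7}
$$

which has no finite part at $\mu=k_0$. Hence $s$ starts at order $a^2$, its derivative starts at order $a^3$, and $W=G$ through two loops. Comparing Eqs. (3.4) and (3.6),

$$
K_{\rm dc}=g_Q+\frac{K_1}2=\frac{C_A}2(1-\zeta_3).
\tag{3.8}
$$

The light-flavour terms cancel. This agrees with Ref. [14], where the $n_f$ part of the density at fixed rapidity is found to be the tree-level pattern times its massless coefficient.

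### 3.2 The flavour threshold at $\mathcal O(\alpha_s^2)$

For $k_t\sim m$ and $x\ll-1$, the heavy flavour enters at this order only through the gluon vacuum polarisation. We treat it dispersively, as in Ref. [16].

With the $n_l$-flavour coupling there is no heavy-quark correction to an on-shell gluon. A heavy pair of mass $M$ has eikonal factor $1/(k_t^2+M^2)$ in place of $1/k_t^2$. Its contribution to $\rho$ is therefore $a\,\Pi$, with

$$
\begin{aligned}
\Pi&=\frac23aT_R\int_{4m^2}^\infty\frac{dM^2}{M^2}\Big(1+\frac{2m^2}{M^2}\Big)\sqrt{1-\frac{4m^2}{M^2}}\;\frac{k_t^2}{k_t^2+M^2}\\
&=4aT_R\int_0^1d\xi\,\omega\ln\Big(1+\omega\frac{k_t^2}{m^2}\Big),\qquad \omega=\xi(1-\xi).
\end{aligned}
\tag{3.9}
$$

For $k_t\gg m$ this tends to $\Pi_\infty=\frac43aT_R[\ln(k_t/m)-\frac56]$, and $a\Pi_\infty$ equals $A^{(n_l+1)}-A^{(n_l)}$ at this order. Switching flavour number at $\mu_{\rm th}$ thus misses

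$$
a^2K_{\rm th}=a\int d\ell\,\left[\Pi-\Theta(k_t-\mu_{\rm th})\,\Pi_\infty\right].
\tag{3.10}
$$

To evaluate this, note that for $\Lambda\gg m$

$$
\int_0^\Lambda\frac{dk_t}{k_t}\ln\Big(1+\omega\frac{k_t^2}{m^2}\Big)=\Big(\ln\frac\Lambda m+\frac12\ln\omega\Big)^2+\frac{\pi^2}{12}.
\tag{3.11}
$$

With the normalised weight $6\omega\,d\xi$, the variable $\ln\omega$ has mean $-5/3$ and variance $31/9-\pi^2/3$. These follow by differentiating $\int d\xi\,\omega^{1+p}=\Gamma^2(2+p)/\Gamma(4+2p)$ at $p=0$.

The integral of $\Pi$ up to $\Lambda$ is then $\frac23aT_R[(\ln\frac\Lambda m-\frac56)^2+\frac{31}{36}]$. Subtracting the integral of $\Pi_\infty$ leaves

$$
K_{\rm th}=T_R\left[\frac{31}{54}+\frac23\Big(\ln\frac{\mu_{\rm th}}m-\frac56\Big)^2\right].
\tag{3.12}
$$

The threshold chosen in Ref. [13] minimises $K_{\rm th}$ but does not remove it.

## 4 All-order derivation of NNLL accuracy

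### 4.1 Observables and power counting

We consider continuously global, recursively infrared and collinear safe event shapes [21] whose massless limit is covered by Ref. [10]. The Born value is subtracted. For one soft and collinear emission we require

$$
V=k_t\,e^{-by}f(\phi,x),\qquad b\ge0 .
\tag{4.1}
$$

The function $f$ becomes independent of $x$ for $x\to-\infty$, and $|\ln f|$ grows at most linearly for $x\to+\infty$. We also require that $V$ ignores flavour, and that a secondary heavy quark contributes at most of order $\sqrt{k_t^2+m^2}\,e^{-by}$. Examples are the Lund-tree shapes studied in Ref. [13] and the sum of squared hemisphere masses, for which $b=1$ and $f=1+e^{2x}$.

We also allow $V=1-x_Q$, where $x_Q$ is the energy fraction of a tagged heavy quark. This observable is additive in the soft momenta. It has $b=-1$ in the tagged hemisphere and $b=1$ in the other. Nothing below depends on the sign of $b$.

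In each hemisphere, the cut $V<v$ vetoes emissions in the polygon

$$
\Omega=\{\,0<y<-\ell,\quad \ell-by>\ln v\,\},
\tag{4.2}
$$

with the further condition $y<\eta_{\rm dc}$ if the Born quarks are heavy. We call the side $\ell-by=\ln v$ the *boundary*.

Lengths in the Lund plane are of order $1/\alpha_s$. A term of order $\alpha_s^n$ in the density, localised near a set of dimension $p$, therefore contributes $\alpha_s^{n-p}$ to $\ln\Sigma$. NNLL accuracy needs the following.

| Region | $p$ | Order needed |
|---|---|---|
| bulk | 2 | $\alpha_s^3$ |
| central line, hard-collinear edge, dead cone, threshold | 1 | $\alpha_s^2$, integrated across the line |
| corners, crossings and ends of the boundary | 0 | $\alpha_s$ |

The last row includes the region $k_t\sim m$, $z\sim1$. By P1, the shower and QCD agree on that entire row.

We must also count real configurations, following Ref. [22]. Recursive safety implies that only emissions within a distance of order one of the boundary need to be resolved. There are $\mathcal O(1)$ of them, generically far apart in rapidity. Confining one to a given point of the boundary costs a factor $\alpha_s$, and so does bringing two close together. NNLL accuracy allows one such factor, which leaves three cases:

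1. All emissions are well separated and soft-collinear.
2. One emission lies at a special point of the boundary, such as its end on the dead cone, and is needed at tree level.
3. One soft-collinear pair lies at a generic point of the boundary.

By P1 and P2, the shower generates cases 1 and 2 as independent emissions with the correct tree-level weights. By P3, it generates the pairs of case 3 with the correct matrix element.

A pair at the dead cone, or at the point where the threshold crosses the boundary, costs $\alpha_s^2$. This is why massive double-soft matrix elements are not needed. The counting fails only if the boundary runs along the threshold, which is the excluded case $b=0$, $\lambda=\lambda_\mu$.

### 4.2 Emissions close to the boundary

Consider the ensemble of independent emissions. Let $u(k)$ be its probability of passing the cut when an emission $k$ is added, divided by the probability without it. Define $u(k_1,k_2)$ likewise.

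In QCD, the density $\rho$ counts a pair as the single emission $\hat k$. Resolving the pair adds $r\,[u(k_1,k_2)-u(\hat k)]$ to the integrand of $\ln\Sigma$.

In the shower, the density $\rho^{\rm PS}$ is given by Eqs. (2.2) and (2.3) with the changes of Sec. 2. By unitarity, it counts the same pair as its parent $\tilde k$, and resolving the pair adds $r\,[u(k_1,k_2)-u(\tilde k)]$.

The terms $u(k_1,k_2)$ cancel in the difference. In addition, a change $\delta\rho$ of the density changes $\ln\Sigma$ by $-4C_F\int\delta\rho\,(1-u)$. Summing over hemispheres $h$,

$$
\ln\frac{\Sigma^{\rm PS}}{\Sigma^{\rm QCD}}=4C_F\sum_h\int dy\,d\ell\,\Big\{-(\rho^{\rm PS}-\rho)(1-u)+a^2\!\int d\Phi\,r\,\big[u(\hat k)-u(\tilde k)\big]\Big\}+\mathcal O(\alpha_s^2).
\tag{4.3}
$$

In the first term we may replace $1-u$ by the indicator function of $\Omega$. The two differ in a strip of width $\mathcal O(1)$ along the boundary. There $\rho^{\rm PS}-\rho$ is $\mathcal O(\alpha_s^3)$, except at isolated crossings where it is $\mathcal O(\alpha_s^2)$. The error is therefore $\mathcal O(\alpha_s^2)$.

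For the second term, set $t=\ell-by-\ln v$. After azimuthal averaging, $u$ falls from 1 to 0 as $t$ increases, and varies along the boundary only on scales of order $1/\alpha_s$. For any shift $\delta$,

$$
\int dt\,[u(t+\delta)-u(t)]=-\delta .
\tag{4.4}
$$

Taking $\delta=\hat t-\tilde t$ and using Eq. (2.4), the second term becomes

$$
F_V=\int_{\rm boundary}dy\;a^2\,(b\Delta_y-\Delta_\ell).
\tag{4.5}
$$

For a massless boundary this is Eq. (11) of Ref. [10]. With a mass, the drifts take their local $n_f$ values and the boundary may end on the dead cone.

### 4.3 The Sudakov form factor

By Eq. (3.3), displacing the dead cone as in Eq. (2.6) turns the rapidity integral of $g$ into $-\frac12+aK^{\rm PS}_{\rm dc}$. This is to be compared with Eq. (3.4). Eq. (2.8) ensures that the shower and QCD use the same coupling in the bulk on both sides of the threshold.

Together with Eq. (2.5), this gives

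$$
\begin{aligned}
\int_\Omega(\rho^{\rm PS}-\rho)={}&-\int_\Omega dy\,d\ell\;4\beta_0a^3\Delta_\ell+\int_{y=0}d\ell\,a^2\Delta_y-\int_{\rm hc}d\ell\,a^2(\Delta_y+\Delta_\ell)\\
&+\int_{\rm dc}d\ell\,a^2\,(K^{\rm PS}_{\rm dc}-K_{\rm dc})+y_{\rm th}\,a^2(m)\,(K^{\rm PS}_{\rm th}-K_{\rm th}).
\end{aligned}
\tag{4.6}
$$

Each line integral covers the part of the central line, hard-collinear edge (hc) or dead cone (dc) that borders $\Omega$. The length of the threshold line inside $\Omega$ is $y_{\rm th}$.

Now introduce the vector field $\vec J=a^2(\Delta_y,\Delta_\ell)$ in the $(y,\ell)$ plane. Away from the threshold, its divergence is $-4\beta_0a^3\Delta_\ell+\mathcal O(a^4)$, which is the bulk integrand of Eq. (4.6).

We apply the divergence theorem separately to the parts of $\Omega$ above and below the threshold. The outward normals are proportional to $(-1,0)$ on the central line, $(1,1)$ on the hard-collinear edge, $(1,0)$ on the dead cone and $(b,-1)$ on the boundary. Hence

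$$
\begin{aligned}
-\int_\Omega dy\,d\ell\;4\beta_0a^3\Delta_\ell={}&-\int_{y=0}d\ell\,a^2\Delta_y+\int_{\rm hc}d\ell\,a^2(\Delta_y+\Delta_\ell)+\int_{\rm dc}d\ell\,a^2\Delta_y\\
&-y_{\rm th}\,a^2(m)\big[\Delta_\ell^{(n_l+1)}-\Delta_\ell^{(n_l)}\big]+F_V+\mathcal O(\alpha_s^2).
\end{aligned}
\tag{4.7}
$$

When this is inserted into Eq. (4.6), the central and hard-collinear terms cancel. The flux $F_V$ then cancels against Eq. (4.5) in Eq. (4.3), leaving

$$
\begin{aligned}
\ln\frac{\Sigma^{\rm PS}}{\Sigma^{\rm QCD}}=-4C_F\sum_h\Big\{&\int_{\rm dc}d\ell\,a^2\,\big[K^{\rm PS}_{\rm dc}-K_{\rm dc}+\Delta_y\big]\\
&+y_{\rm th}\,a^2(m)\big[K^{\rm PS}_{\rm th}-K_{\rm th}-\Delta_\ell^{(n_l+1)}+\Delta_\ell^{(n_l)}\big]\Big\}+\mathcal O(\alpha_s^2).
\end{aligned}
\tag{4.8}
$$

With Eqs. (3.8) and (3.12), both square brackets vanish for the values in Eqs. (2.6) and (2.7). This establishes Eq. (2.9).

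The two values are also necessary. Light-quark events probe only the second bracket, and heavy-quark events then fix the first. Further heavy flavours each add a threshold line to Eq. (4.7) and require their own Eqs. (2.7) and (2.8). Their crossings with other lines contribute only at $\mathcal O(\alpha_s^2)$.

## 5 Analytic tests

The counting of Sec. 4.1 says that the mass generates no NNLL terms beyond those listed. We test this against results derived without reference to the Lund plane.

### 5.1 The massive form factor

Consider heavy-quark events with a veto on all clusters above $k_t=k_0\ll m$. The vetoed region then contains every line and corner introduced by the mass. Choosing $\mu_{\rm th}=m$, our decomposition predicts

$$
\begin{aligned}
-\ln\Sigma={}&8C_F\Big\{\int_m^1\frac{dk_t}{k_t}\Big[-\ell A-\frac34a+\Big(B_2-\frac34K_1\Big)a^2\Big]+\int_{k_0}^m\frac{dk_t}{k_t}\Big[\eta_{\rm dc}A-\frac a2+g_Qa^2\Big]\\
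&\qquad+\frac{28}{27}T_R\,a^2(m)\,\eta_{\rm dc}\Big\}+C_F\Big[\Big(\frac72+\frac{\pi^2}3\Big)a(1)+\Big(2-\frac{5\pi^2}3\Big)a(m)\Big].
\end{aligned}
\tag{5.1}
$$

The two corner constants are computed in Appendix A. The massless hard-collinear coefficient is [10, 23]

$$
B_2-\frac34K_1=-\frac{\gamma_q^{(2)}}{2C_F}+\beta_0\Big(\frac{\pi^2}3-\frac{13}4+\frac74+\frac{\pi^2}{12}\Big),
\tag{5.2}
$$

where

$$
\frac{\gamma_q^{(2)}}{C_F}=\Big(\frac38-\frac{\pi^2}2+6\zeta_3\Big)C_F+\Big(\frac{17}{24}+\frac{11\pi^2}{18}-3\zeta_3\Big)C_A-\Big(\frac16+\frac{2\pi^2}9\Big)n_fT_R .
$$

In Eq. (5.2), the term $\pi^2/3-13/4$ is the fixed-angle result of Ref. [23]. The term $7/4=\int_0^1dz\,(z-2)\ln z$ moves the coupling of the non-soft part of the splitting function to $k_t$. The term $\pi^2/12$ converts from transverse mass to transverse momentum [10].

The same quantity factorises as $\Sigma=(\sigma_0/\sigma)H_QH_mS$, where $H_Q$ and $H_m$ are the hard and mass-scale matching coefficients [4, 5]. At their natural scales, and to NNLL accuracy,

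$$
\ln\frac{\sigma_0H_Q}\sigma=-C_F\Big(\frac{19}2-\frac{7\pi^2}6\Big)a(1),\qquad
\ln H_m=C_F\Big(4+\frac{\pi^2}6\Big)a(m)-\frac{112}{27}C_FT_R\,a^2(m)\,\eta_{\rm dc}.
\tag{5.3}
$$

Eqs. (3.1) and (3.5) give $\ln S(k_0,k_0)=-8C_F\,\eta_{\rm dc}\,a^2(k_0)\,d^{(n_l)}/16$. The evolution below $m$ is governed by $G$. Above $m$ it is governed by $8C_F[-\ell A_{\rm cusp}-\frac34a+g_qa^2]$, where [5]

$$
g_q=\Big(\frac{\pi^2}4-\frac3{16}-3\zeta_3\Big)C_F+\Big(\frac{13\zeta_3}4-\frac{961}{432}-\frac{11\pi^2}{48}\Big)C_A+\Big(\frac{65}{108}+\frac{\pi^2}{12}\Big)n_fT_R .
\tag{5.4}
$$

We trade $A_{\rm cusp}$ for $A$ with Eq. (3.1) and integrate by parts. The terms in $\eta_{\rm dc}a^2(k_0)$ cancel. The coefficient of $8C_F\eta_{\rm dc}a^2(m)$ becomes

$$
\frac{14}{27}T_R+\frac{d^{(n_l)}-d^{(n_l+1)}}{16}=\frac{28}{27}T_R ,
\tag{5.5}
$$

as in Eq. (5.1).

The one-loop terms from Eq. (5.3) exceed those in Eq. (5.1) by

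$$
C_F\Big(6-\frac{3\pi^2}2\Big)[a(1)-a(m)]=8C_F\,\beta_0\Big(\frac{3\pi^2}8-\frac32\Big)\int_m^1\frac{dk_t}{k_t}\,a^2 .
\tag{5.6}
$$

The hard-collinear coefficient implied by factorisation is thus

$$
g_q+\frac d{16}+\beta_0\Big(\frac{3\pi^2}8-\frac32\Big)=-\frac{\gamma_q^{(2)}}{2C_F}+\beta_0\Big(\frac{5\pi^2}{12}-\frac32\Big),
\tag{5.7}
$$

which equals Eq. (5.2). The two calculations agree in every colour structure. The dead-cone line is common to both by construction, while the threshold line and the corners are tested independently.

### 5.2 The fragmentation function

The large-$x_Q$ fragmentation function probes the dead cone at fixed $z$ rather than fixed $k_t$. Its exponent contains a function of $\alpha_s(zm)$, with $z=1-x_Q$, whose expansion in $\alpha_s/\pi$ starts with $D^{(1)}=-C_F$ and [6]

$$
D^{(2)}=C_F\Big[\Big(\frac{55}{108}+\frac{\pi^2}{12}-\frac94\zeta_3\Big)C_A+\frac{n_l}{54}\Big].
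\tag{5.8}
$$

In our decomposition, the coefficient of $4C_Fa^2(zm)$ has four parts:

- The dead-cone line gives $K_{\rm dc}-K_1/2$.
- Crossing that line at fixed $z$ makes the coupling run with $x$. By Eq. (3.3), this gives $2\beta_0\pi^2/24$.
- A cluster's light-cone momentum involves its transverse mass. The average of $\ln(m_t/k_t)$ is $-a\beta_0\pi^2/12$ [10], which gives $-\beta_0\pi^2/12$.
- Converting $A$ to $A_{\rm cusp}$ leaves $d/16$ at the lower limit $k_t=zm$.

The sum is $K_{\rm dc}-K_1/2+d/16$. For $T_R=1/2$, this equals $D^{(2)}/C_F$.

## 6 Size of the corrections

The prescription described in Ref. [13] corresponds to $K^{\rm PS}_{\rm dc}=K^{\rm PS}_{\rm th}=c_2=0$. Below the threshold, the factor in Eq. (2.8) changes the coupling by $c_2\,a(m)\,a^2(k_t)$.

For heavy-quark events, $b=0$ and $v\ll m$, the unmodified shower therefore deviates from QCD by

$$
\delta\equiv\ln\frac{\Sigma^{\rm unmod}}{\Sigma^{\rm QCD}}=8C_F\Big\{\big[K^{\rm PS}_{\rm dc}+c_2\,a(m)\,\eta_{\rm dc}\big]\,a(m)\,a(v)\ln\frac mv+K^{\rm PS}_{\rm th}\,a^2(m)\,\eta_{\rm dc}\Big\},
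\tag{6.1}
$$

where the constants take their values from Sec. 2.

The table evaluates this formula for $2C_F=C_A=3$, $n_l=4$, $\lambda=-0.5$ and $\lambda_\mu=-0.2$. The drifts come from Table I of Ref. [10], which is given for $n_f=5$. We have rescaled its quark channel linearly in $n_f$, so the entries are indicative. An implementation should use its own drifts for each $n_f$.

| PanGlobal variant | $\Delta_y^{(4)}$ | $\Delta_\ell^{(5)}-\Delta_\ell^{(4)}$ | $K^{\rm PS}_{\rm dc}$ | $K^{\rm PS}_{\rm th}$ | $\delta/\alpha_s$ |
|---|---|---|---|---|---|
| $\beta_{\rm PS}=0$ | $0.53$ | $-0.13$ | $-0.84$ | $0.16$ | $-0.29$ |
| $\beta_{\rm PS}=1/2$ | $10.9$ | $-0.12$ | $-11.2$ | $0.17$ | $-3.8$ |

The large value for $\beta_{\rm PS}=1/2$ has a simple origin. Above the threshold, the extra central radiation from $\Delta K_1$ is balanced by the term $-\Delta_y$ in $B_2^{\rm PS}$. Below it, a heavy quark has no hard-collinear edge, so the balance must be restored at the dead cone. Inserting the QCD value $K_{\rm dc}$ alone would miss this, the dominant effect.

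## 7 Conclusions

We have extended the massive PanGlobal showers to NNLL accuracy for global event shapes and for the endpoint of the heavy-quark fragmentation function. The extension consists of Eqs. (2.6)–(2.8) and needs no new kinematic map or real-emission matrix element. The derivation rests on properties P1–P3 of the existing showers and on the standard power counting of NNLL resummation. Its QCD side reproduces the two-loop massive form factor and the NNLL fragmentation function at this accuracy.

The modified showers have not been implemented, and a numerical $\alpha_s\to0$ test remains to be done. Eq. (6.1) predicts the shift that such a test should find. As in the massless case, the NNLL terms are controlled at leading colour.

Massive double-soft corrections would still be needed for $k_t$-like observables at $v\sim m$, where the accuracy remains NLL. They would also be needed for subleading non-global logarithms when the dead cone lies at a large angle.

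## A One-loop corner constants

**Top of the Lund plane.** Let $s_{1,2}$ be the squared quark–gluon and antiquark–gluon invariant masses. For $k_0\ll1$, the massless matrix element gives, in units of $C_Fa$,

$$
\int_{s_1+s_2<1}ds_1ds_2\,\frac{(1-s_1)^2+(1-s_2)^2}{s_1s_2}\,\Theta(s_1s_2-k_0^2)=4\ln^2k_0+6\ln k_0+6-\frac{\pi^2}3 .
\tag{A.1}
$$

The logarithms are the bulk and hard-collinear terms. In the collinear limit $s_1s_2=(1-z)k_t^2$, so cutting on $k_t$ instead adds

$$
-4\int_0^1\frac{dz}z\Big(1-z+\frac{z^2}2\Big)\ln(1-z)=\frac{2\pi^2}3-\frac52 .
\tag{A.2}
$$

The constant is therefore $7/2+\pi^2/3$.

**Quasi-collinear corner.** We integrate the kernel of Eq. (2.2) over $k_0<k_t<\Lambda$, with $k_0\ll m\ll\Lambda$. At fixed $z\gg k_0/m$, the $\ell$ integral is

$$
\Big(1-z+\frac{z^2}2\Big)\ln\frac{\Lambda(1-z)}{mz}-\frac{1-z}2 .
\tag{A.3}
$$

We subtract the bulk, the hard-collinear term $-\frac34\ln(\Lambda/m)$ and the dead-cone term $-\frac12\ln(m/k_0)$. Near the dead cone, the cut $k_t>k_0$ reads $\ln z>x+\ln(k_0/m)$, which adds $-\int dx\,x\,g(x)$. The remainder is

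$$
\int_0^1dz\Big[\Big(1-\frac z2\Big)\ln z+\Big(\frac1z-1+\frac z2\Big)\ln(1-z)+\frac12\Big]-\frac{\pi^2}{24}=\frac14-\frac{5\pi^2}{24}.
\tag{A.4}
$$

Multiplying by $8C_Fa(m)$ gives the last term of Eq. (5.1).
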